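\documentclass[10pt,letterpaper,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Deterministic Capacity of Cellular Networks of Any Size: Linear Codes Are Optimal up to a Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear deterministic model of a cellular network with any number of cells and users and arbitrary channel gains. We show that if some code gives every user a fraction $\delta$ of the bit levels, then a linear code gives every user a fraction $(\delta/4)^{23}$, whatever the size of the network. If every type of cell occurs many times, linear codes achieve the sum capacity up to a vanishing loss per user. They are not exactly optimal in general. For Gaussian networks whose gains are known to the transmitters only within a constant factor, we prove both positive statements, with other exponents, for the generalized degrees of freedom and Gaussian beamforming. It follows that the capacity per user of a random $K$-user network decays polynomially in $K$ for arbitrary codes. It also follows that topological interference management is not equivalent to index coding: some topologies have index coding rate at least $1/\log_2K$, but only $K^{-\Omega(1)}$ degrees of freedom per user.
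\end{abstract}

\section{Introduction}\label{sec:intro}
Much of what is known about interference networks was first found in the {\em linear deterministic model} \cite{ADT}, in which signals are bit vectors that are shifted by the channel and added modulo 2. Solved cases include the two-user interference channel \cite{BT} and the many-to-one channel \cite{BPT}. B\"uhler and Wunder \cite{BW} found the sum capacity of a two-user cell interfering with a single link, under symmetry assumptions, and proposed to study systems with more users and outer bounds for the Gaussian channel. Two interfering cells are treated in \cite{FW}. In such works, a linear scheme is matched by an outer bound tailored to the network.

This raises a general question: is linear interference alignment the only way to serve many interfering users, or can nonlinear codes do much better? In networks with relays, linear codes are insufficient \cite{DFZ}. In index coding with $K$ users, the optimal rate can be $K^{-o(1)}$ while binary linear codes achieve only $K^{-1+o(1)}$ \cite{LS}. Jafar \cite{Jafar} showed that a partially connected interference network, the {\em topological interference management} problem, is outer bounded by an index coding problem, and that the two are equivalent for linear codes. To our knowledge, it was open whether they are equivalent for arbitrary codes.

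{\bf Contributions.}
We show that every code for a linear deterministic network can be turned into a linear code, at a loss that does not depend on the number of users, the number of bit levels or the gains (Theorem~\ref{thm:det}). For the normalized symmetric capacity $\delta$ and its linear counterpart $\delta_\lin$, this gives
\[
(\delta/4)^{23}\le\delta_\lin\le\delta .
\]
Thus a family of networks supports a nonvanishing normalized rate per user if and only if linear alignment does so. When each type of cell occurs many times, the loss tends to zero. Theorem~\ref{thm:gauss} is the corresponding result for Gaussian networks with constant, imprecisely known gains.

These theorems turn bounds for linear codes into bounds for all codes. For random topologies, polynomial bounds were known for linear codes \cite{HL,GRW}, whereas the usual information-theoretic argument with acyclic subnetworks limits the rate per user only to $O(1/\log K)$. We obtain $K^{-\Omega(1)}$. We also separate topological interference management from index coding, in both the deterministic and the Gaussian model.

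The deterministic converse rests on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}. That theorem was used to prove entropy growth for Reed--Muller codes in \cite{ASSV}. Additive combinatorics entered the study of degrees of freedom in \cite{EO}; see also \cite{SB}. Our Gaussian argument resembles Hochman's inverse theorem for entropy \cite{Hochman}, but its bounds have to be independent of the dimension, which here is the block length. The aligned image sets bounds \cite{DJ} also concern imprecise channel knowledge, but they use fresh uncertainty in every symbol.

{\bf Organization.}
Section~\ref{sec:model} defines the models. Section~\ref{sec:outer} proves the outer bounds, and Section~\ref{sec:ach} builds linear codes from them. Section~\ref{sec:appl} gives consequences. The Gaussian channel is treated in Section~\ref{sec:gdof}, and Section~\ref{sec:concl} lists what remains open.

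{\bf Notation.}
We write $H$ for entropy in bits and $h$ for differential entropy in nats; $\log$ is the natural logarithm. For a rate vector $r$ and a set $B$ of users, $r(B)=\sum_{j\in B}r_j$. The vector $(r-x)^+$ has entries $\max(r_j-x,0)$. The semidefinite order is $\preceq$, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The sum of $m$ independent copies of $X$ is written $X^{(m)}$.

\section{System Model}\label{sec:model}
There are $K$ users with independent messages, partitioned into cells of size at most $U$. The receiver of cell $c$ wants the messages of all users $j\in c$ and observes
\begin{equation}\label{eq:det}
Y_c=\sum_{j=1}^K G_{cj}X_j,\qquad X_j\in\F_2^q .
\end{equation}
In the model of \cite{ADT}, the matrix $G_{cj}$ shifts its argument down by $q-n_{cj}$ positions, where $n_{cj}$ is the gain. The channel of \cite{BW} has the cells $\{1,2\}$ and $\{3\}$. We allow arbitrary matrices $G_{cj}\in\F_2^{q\times q}$, known to all nodes. This includes the lower triangular model \cite{NM} and linear networks over any finite field of characteristic 2. Rates are divided by $q$, and $\mathcal C\subset[0,1]^K$ is the capacity region for vanishing average error probability. Over a block of $n$ symbols, signals lie in $\F_2^\nu$ with $\nu=nq$, and the matrices act on each symbol.

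A {\em linear code} assigns a subspace $V_j\subset\F_2^\nu$ to each user. Let $V_{c,T}=\sum_{j\in T}G_{cj}V_j$, and let $\bar c$ be the set of users outside $c$. The code supports the rates $r\ge0$ with
\begin{equation}\label{eq:lin}
\nu\, r(B)\le\dim(V_{c,B}+V_{c,\bar c})-\dim V_{c,\bar c}\qquad\text{for all $c$ and } B\subset c .
\end{equation}
Indeed, by Rado's theorem on independent transversals, one can then pick $\lfloor\nu r_j\rfloor$ precoding vectors in each $V_j$, $j\in c$, whose images are independent modulo $V_{c,\bar c}$. Rounding disappears when the code is repeated. Conversely, every decodable linear precoding satisfies (\ref{eq:lin}). Let $\mathcal C_\lin$ be the closure of the set of these rates over all $n$. The largest symmetric rates in $\mathcal C$ and $\mathcal C_\lin$ are $\delta$ and $\delta_\lin$, and the largest sum rates are $C_\Sigma$ and $C_{\Sigma,\lin}$.

A network has {\em multiplicity} $M$ if its cells can be grouped into types, with at least $M$ cells of each type, as follows. Cells of one type have equally many users, and these are numbered. The type of a user consists of its number and the type of its cell. The matrix $G_{cj}$ depends only on the types of $c$ and $j$ and on whether $j\in c$. An example is given by $M$ two-user cells with direct gains $n_1,n_2$ and a common cross gain. We write $\bar r$ for the vector obtained by averaging $r$ within each user type.

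A {\em topology} is a matrix $A\in\{0,1\}^{K\times K}$ with zero diagonal. It defines the network with one user per cell, $G_{ii}=I$ and $G_{ij}=A_{ij}I$ for $j\ne i$. In the associated index coding problem, one sender knows all messages and broadcasts over a noiseless link of unit capacity, and receiver $i$ knows the messages $j\neq i$ with $A_{ij}=0$.

The Gaussian counterpart of (\ref{eq:det}) is the real channel
\begin{equation}\label{eq:gauss}
Y_c=\sum_{j=1}^K g_{cj}\gamma_{cj}X_j+Z_c,\qquad \gamma_{cj}=p^{(a_{cj}-1)/2},
\end{equation}
with average power constraint $p$, standard Gaussian noise and strengths $a_{cj}\le1$. An absent link has $\gamma_{cj}=0$. The factors $g_{cj}\in[1,2]$ are constant in time and known only to the receivers, so a code has to work for all their values. Multiplicity and topologies are defined as above, with $\gamma_{cj}$ in place of $G_{cj}$.

\section{Outer bounds}\label{sec:outer}
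A {\em labelled} vector is a random vector together with side information, its label. Every entropy is conditioned on the labels of all vectors involved. An ordinary vector has a constant label. Define
\[
\Delta(X|W)=\frac{H(X+W)-H(W)}{\nu}=\frac{I(X;X+W)}{\nu}.
\]
The two arguments are always taken to be independent, labels included, so $\Delta$ depends only on their laws. Distinct summands are independent unless we describe a coupling. A small value of $\Delta(X|W)$ means that $X$ is aligned with $W$ in the sense of entropy.

The definition and data processing give
\begin{equation}\label{eq:chain}
\Delta(X+X'|W)=\Delta(X'|W)+\Delta(X|W+X'),\qquad 0\le\Delta(X|W+W')\le\Delta(X|W).
\end{equation}
Hence $\Delta$ is subadditive in its first argument, and
\begin{equation}\label{eq:tri}
\Delta(X|W)\le\Delta(X'|W)+\Delta(X|W+X')\le\Delta(X'|W)+\Delta(X|X').
\end{equation}
Moreover,
\begin{equation}\label{eq:tele}
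\sum_j\Delta\Big(S_j\Big|W_0+\sum_lS_l\Big)\le\Delta\Big(\sum_lS_l\Big|W_0\Big),
\end{equation}
because the sum telescopes once the summands $l\ge j$ are dropped from the $j$-th term. Finally, enlarging the label of $X$ cannot increase $\Delta(X|W)$, and enlarging the label of $W$ cannot decrease it.

Let $r\in\mathcal C$, let $X_j\in\F_2^\nu$ be the codewords of a good code of length $n$, and let $W_c=\sum_{j\notin c}G_{cj}X_j$. Fano's inequality gives $r(B)\le\Delta(\sum_{j\in B}G_{cj}X_j|W_c)+\varepsilon_n$ for $B\subset c$, with $\varepsilon_n\to0$. For any auxiliary vectors $N_j$ and $N'$, inequality (\ref{eq:tri}) and data processing then yield
\begin{equation}\label{eq:outer}
r(B)\le\sum_{j\in B}\Delta(X_j|N_j)+\Delta\Big(\sum_{j\in B}G_{cj}N_j\Big|N'\Big)+\Delta(N'|W_c)+\varepsilon_n .
\end{equation}
If the auxiliary vectors are uniform on subspaces, the middle term is a difference of dimensions as in (\ref{eq:lin}). We want the other terms to be small. By (\ref{eq:tele}),
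\begin{equation}\label{eq:budget}
\sum_{j\notin c}\Delta(G_{cj}X_j|W_c)\le1 .
\end{equation}
So in a large network, most interferers are aligned with $W_c$, whatever the code. The next proposition passes this property from codewords to subspaces.

\begin{prop}\label{prop:det}
Let $X_1,\ldots,X_K$ be independent labelled vectors in $\F_2^\nu$, and let $0<\tau\le1/3$. There are subspaces $V_j$ such that, with $N_j$ uniform on $V_j$,
\begin{equation}\label{eq:a}
\Delta(X_j|N_j)\le\tau
\end{equation}
for all $j$, and
\begin{equation}\label{eq:b}
\Delta\Big(\sum_{j\in T}G_jN_j\Big|W\Big)\le\tau+\tau^{-21}\sum_{j\in T}\Delta(G_jX_j|W)
\end{equation}
for all sets $T$, all $\nu\times\nu$ matrices $G_j$ and all $W$.
\end{prop}

The subspaces do not depend on $T$, $G_j$ or $W$, so one choice serves all receivers. For the proof, call a labelled vector $X$ {\em $s$-spread over $V$} if, given its label, it lies in a single coset of $V$, and
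\[
H(X\bmod V')\ge s\,\big(\dim(V+V')-\dim V'\big)\qquad\text{for every subspace }V'.
\]

\begin{IEEEproof}
Choose $V_j$ to minimize $H(X_j\bmod V)+\tau\dim V$. Comparison with the whole space gives (\ref{eq:a}). Comparison with $V_j\cap V'$ gives
\[
H(X_j\bmod V'\mid X_j\bmod V_j)=H(X_j\bmod (V_j\cap V'))-H(X_j\bmod V_j)\ge\tau\big(\dim V_j-\dim (V_j\cap V')\big).
\]
So $X_j$ is $\tau$-spread over $V_j$ once $X_j\bmod V_j$ is added to its label. With these labels, $Y=\sum_{j\in T}G_jX_j$ is $\tau$-spread over $V=\sum_{j\in T}G_jV_j$ by Lemma~\ref{lem:closed} below.

By Lemma~\ref{lem:double}, doubling the number of copies of $Y$ multiplies the ratio $s/(1-s)$ by $(15-s)/(14-s)\ge15/14$. After $k=\lceil2\log(1/\tau)/\log(15/14)\rceil$ doublings, this ratio is at least $1/\tau$. Thus $Y^{(m)}$ is $(1-\tau)$-spread over $V$, where $m=2^k\le2\tau^{-20.1}\le\tau^{-21}$.

The vector $N=\sum_{j\in T}G_jN_j$ is uniform on $V$, so
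\[
\Delta(N|Y^{(m)})=\big(\dim V-H(Y^{(m)})\big)/\nu\le\tau .
\]
By (\ref{eq:tri}) and subadditivity, $\Delta(N|W)\le\tau+m\Delta(Y|W)$. Removing the added labels and using subadditivity again gives (\ref{eq:b}).
\end{IEEEproof}

\begin{lem}\label{lem:closed}
If $X$ is $s$-spread over $V$ and $G$ is a linear map, then $GX$ is $s$-spread over $GV$. If $X_1,X_2$ are independent and $s$-spread over $V_1,V_2$, then $X_1+X_2$ is $s$-spread over $V_1+V_2$.
\end{lem}

\begin{IEEEproof}
The coset conditions are clear. For the first claim, apply the definition to the preimage $G^{-1}V'$. For the second, let $N_1,N_2,N'$ be uniform on $V_1,V_2,V'$. Given the label, $X_1+N_1$ is distributed as a translate of $N_1$. Hence (\ref{eq:chain}) gives
\[
\Delta(X_1+X_2|N')\ge\Delta(X_1|N')+\Delta(X_2|N_1+N')\ge s\Delta(N_1|N')+s\Delta(N_2|N_1+N')=s\Delta(N_1+N_2|N'),
\]
which is the required inequality.
\end{IEEEproof}

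The second lemma uses the Ruzsa distance $d[X;X']=H(X+X')-\frac12H(X)-\frac12H(X')$ of independent ordinary vectors over $\F_2$. It satisfies the triangle inequality \cite{Tao}. The entropic polynomial Freiman--Ruzsa theorem \cite[Theorem 1.8]{GGMT} implies that for any $X,X'$ in a finite vector space over $\F_2$, there is a subspace whose uniform vector $N$ satisfies
\begin{equation}\label{eq:pfr}
d[X;N]\le6\,d[X;X'].
\end{equation}

\begin{lem}\label{lem:double}
If $Y$ is $s$-spread over $V$, where $0<s<1$, then $Y^{(2)}$ is $s'$-spread over $V$, where $1-s'=(1-s)(1-s/14)$.
\end{lem}

\begin{IEEEproof}
By Lemma~\ref{lem:closed}, the hypothesis passes to the quotient by any $V'$. It therefore suffices to prove $H(Y^{(2)})\ge s'v$, where $v=\dim V$. After subtracting a function of the label, we may assume that $Y\in V$.

Let $Y_\omega$ denote $Y$ conditioned on the label $\omega$, and let $D=H(Y^{(2)})-H(Y)$. Then $D=\E\,d[Y_\omega;Y_{\omega'}]$ for independent labels $\omega,\omega'$. Pick $\omega_0$ with $\E\,d[Y_\omega;Y_{\omega_0}]\le D$, and then $\omega_1$ with $d[Y_{\omega_1};Y_{\omega_0}]\le D$. By (\ref{eq:pfr}) and the triangle inequality, some subspace $V_0\subset V$, of dimension $v_0$, has a uniform vector $N$ with $\E\,d[Y_\omega;N]\le7D$.

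Put $a=H(Y\bmod V_0)$ and $b=v_0+a-H(Y)\ge0$. Then $a+b=2\,\E\,d[Y_\omega;N]\le14D$, and the spread condition gives $a\ge s(v-v_0)$. Consequently
\[
v-H(Y)=(v-v_0)+b-a\le a/s+b\le14D/s .
\]
Since also $H(Y)\ge sv$, we obtain $v-H(Y^{(2)})\le(1-s/14)(v-H(Y))\le(1-s')v$.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}
We now use the subspaces of the outer bound as a code. There are two constructions.

{\bf i) Arbitrary networks:} Apply Proposition~\ref{prop:det} to the codewords. Activate each cell independently with probability $\rho=\tau^{22}$. Users in active cells transmit in $V_j$, and the others are silent. For a cell $c$, let $T$ be the set of active users outside $c$, and take $N'=\sum_{j\in T}G_{cj}N_j$. By (\ref{eq:b}) and (\ref{eq:budget}), the mean of $\Delta(N'|W_c)$ is at most $\tau+\tau^{-21}\rho=2\tau$. For nonempty $B\subset c$, inequality (\ref{eq:outer}) gives
\[
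\frac1\nu\,\E\big[\dim(V_{c,B}+V_{c,T})-\dim V_{c,T}\big]\ge r(B)-(|B|+2)\tau-\varepsilon_n\ge\sum_{j\in B}(r_j-3\tau-\varepsilon_n).
\]
The left side increases with $B$, so each summand on the right may be replaced by its positive part.

Now concatenate blocks in which the activity patterns occur with frequencies approaching their probabilities. This is again a linear code, and the dimensions in (\ref{eq:lin}) add over the blocks. Cell $c$ is active with probability $\rho$, independently of $T$. Hence $\rho\,(r-3\tau-\varepsilon_n)^+\in\mathcal C_\lin$.

{\bf ii) Networks of multiplicity $M$:} Here all cells stay active. Let $\tau=((U+1)/M)^{1/22}$. We may assume $\tau\le1/3$, since otherwise the rates claimed below are zero. For each user type $t$, let $X_t$ be the codeword of a uniformly chosen user of that type, labelled by the choice. Apply Proposition~\ref{prop:det} to these vectors, and give the subspace $V_t$ to every user of type $t$.

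For a cell $c$, let $G_t$ be the matrix from users of type $t$ outside $c$ to the receiver of $c$. Take $N'=\sum_tG_tN_t$, which is uniform on $V_{c,\bar c}$. Each user is chosen with probability at most $1/M$. By (\ref{eq:budget}), and the bound $\Delta\le1$ for the users of $c$ itself,
\[
\sum_t\Delta(G_tX_t|W_c)\le(1+U)/M=\tau^{22}.
\]
So $\Delta(N'|W_c)\le2\tau$ by (\ref{eq:b}). Average (\ref{eq:outer}) over the cells of one type, with $B$ a fixed set of user numbers. The first term becomes at most $|B|\tau$ by (\ref{eq:a}), and the middle term is the same for all these cells. As before, the code supports $(\bar r-3\tau-\varepsilon_n)^+$.

Letting $n\to\infty$, we have proved the main result.

\begin{thm}\label{thm:det}
Consider any network (\ref{eq:det}) and any $r\in\mathcal C$.
\begin{enumerate}
\item[a)] For $0<\tau\le1/3$, we have $\tau^{22}(r-3\tau)^+\in\mathcal C_\lin$. In particular,
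\begin{equation}\label{eq:main}
\delta_\lin\ge(\delta/4)^{23},\qquad C_\Sigma\le3\tau K+\tau^{-22}C_{\Sigma,\lin}.
\end{equation}
\item[b)] If the network has multiplicity $M$, then $(\bar r-\varepsilon)^+\in\mathcal C_\lin$ for $\varepsilon=3((U+1)/M)^{1/22}$. In particular, $0\le C_\Sigma-C_{\Sigma,\lin}\le\varepsilon K$.
\end{enumerate}
\end{thm}

\section{Random networks and index coding}\label{sec:appl}
We combine Theorem~\ref{thm:det} with a known product bound for linear codes \cite{LS,HL,BC}. Suppose that the topologies $A^1,\ldots,A^t$ on the same $s$ users together contain every pair $(i,j)$ with $i\ne j$. Then
\begin{equation}\label{eq:prod}
\delta_\lin(A^1)\cdots\delta_\lin(A^t)\le1/s .
\end{equation}
To see this, take for each $l$ a linear code that sends $k_l$ bits per user in $\nu_l$ dimensions. Its encoders and decoders satisfy $D_i^lE_i^l=I$, and $D_i^lE_j^l=0$ whenever $A^l_{ij}=1$. Their Kronecker products over $l$ satisfy $D_iE_i=I$ and $D_iE_j=0$ for all $j\ne i$. Hence $s\prod_lk_l\le\prod_l\nu_l$.

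\begin{cor}\label{cor:random}
Fix $q\ge1$. In the $K$-user interference channel of the model of \cite{ADT}, let $n_{ii}=q$, and let the cross gains be independent and uniform on $\{0,\ldots,q\}$. With probability tending to one as $K\to\infty$,
\[
C_\Sigma\le5K^{1-\frac1{69(q+1)}} .
\]
\end{cor}

\begin{IEEEproof}
Let $t=q+1$, and let $A^l$ consist of the cross links of gain $l$. Deleting all cross links outside $A^q$ can only enlarge $\mathcal C_\lin$. Call a set of $s$ users {\em bad} if $A^q$, restricted to this set, has $\delta_\lin\le s^{-1/t}$. The $t$ topologies have the same law, so by (\ref{eq:prod}) a given set is bad with probability at least $1/t$.

Take $s=\lceil K^{1/3}\rceil$ and a prime $\ell$ between $2ts\log K$ and $4ts\log K$. Identify any given $s\ell$ users with $\{1,\ldots,s\}\times\F_\ell$. The graphs of the $\ell^2$ affine functions are sets of size $s$ that pairwise share at most one user, so they are bad independently. The probability that none is bad is at most $e^{-\ell^2/t}\le K^{-2s\ell}$.

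By the union bound, with probability tending to one, every set of $s\ell$ users contains a bad set. Then fewer than $s\ell$ users of a linear code can have rates above $s^{-1/t}$. So $C_{\Sigma,\lin}\le s\ell+Ks^{-1/t}\le2K^{1-1/(3t)}$ for large $K$. Apply (\ref{eq:main}) with $\tau=K^{-1/(69t)}$.
\end{IEEEproof}

A matrix $F$ {\em fits} a topology $A$ if $F_{ii}=1$ for all $i$, and $F_{ij}=0$ whenever $A_{ij}=1$. A fitting matrix of rank $\beta$ over a finite field gives an index code of symmetric rate $1/\beta$: for the message vector $x$, the sender describes $Fx$ with $\beta$ symbols. Over $\F_2$, a rank factorization of $F$ also shows $\delta_\lin\ge1/\beta$.

\begin{cor}\label{cor:sep}
a) There are topologies with $K\to\infty$ whose symmetric index coding capacity is $K^{-o(1)}$, while $\delta\le K^{-1/23+o(1)}$. b) There is a topology with $\mathcal C\ne\mathcal C_\lin$.
\end{cor}

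\begin{IEEEproof}
a) We use a construction of the kind in \cite{Alon,LS}. The users are the $K=2^k$ binary words of length $k$, with Hamming distance $w(i,j)$. Let $\ell_2$ and $\ell_3$ be powers of 2 and 3 in $(\sqrt k,3\sqrt k]$. Put $A_{ij}=1$ if $\ell_3$ does not divide $w(i,j)$.

For $e\in\{2,3\}$, let $F^e$ be the matrix over $\F_e$ that indicates whether $\ell_e$ divides $w=w(i,j)$. By Lucas' theorem, its entries are $\sum_{u<\ell_e}(-1)^u\binom wu \bmod e$. For fixed $i$, this is a polynomial of degree less than $\ell_e$ in the bits of $j$. So both matrices have rank at most $\beta=(k+1)^{3\sqrt k}=K^{o(1)}$.

The matrix $F^3$ fits $A$, which gives the index code. Since $\ell_2\ell_3>k$, the matrix $F^2$ fits the complementary topology. By (\ref{eq:prod}), $\delta_\lin(A)\le\beta/K$, and (\ref{eq:main}) gives the claim.

b) Take $k$ so large that $\beta^2<K$. Add a user 0 who interferes at all other receivers and suffers no interference. Divide the block into $K$ slots, and let user $i\geq1$ send uncoded data in slot $i$. User 0 encodes its message as long ternary vectors $x_1,\ldots,x_K$ with $\sum_jF^3_{ij}x_j=0$ for all $i$, and sends a binary representation of $x_j$ in slot $j$.

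Receiver $i$ reads $x_j$ for all $j\ne i$ with $A_{ij}=0$. It computes $x_i$ and cancels it in slot $i$. This achieves $r_0=1-\beta/K$ and $r_i=1/K$. Linear codes approaching these rates would, modulo $V_0$, give $\delta_\lin(A)\ge1/\beta>\beta/K$, which is impossible.
\end{IEEEproof}

\section{Generalized degrees of freedom}\label{sec:gdof}
For the channel (\ref{eq:gauss}), let $L=\frac12\log p$. The {\em generalized degrees of freedom} region $\mathcal D$ is the set of limit points of $R/L$ as $p\to\infty$, where $R$ is an achievable rate vector in nats. Let $\mathcal D_\lin$ be the corresponding region for {\em Gaussian beamforming}. Here user $j$ has a Gaussian codebook with some covariance $Q_j\preceq pI$ over $n$ symbols, and each receiver decodes its own cell and treats the other cells as noise. Both $n$ and $Q_j$ may depend on $p$. The largest symmetric values in the two regions are $d$ and $d_\lin$.

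\begin{thm}\label{thm:gauss}
There is an absolute constant $C$ such that the following holds for every network (\ref{eq:gauss}) and every $r\in\mathcal D$.
\begin{enumerate}
\item[a)] For $0<\tau\le1/3$, we have $C^{-1}\tau^{122}(r-3\tau)^+\in\mathcal D_\lin$. In particular, $d_\lin\ge C^{-1}(d/4)^{123}$.
\item[b)] If the network has multiplicity $M$, then $(\bar r-\varepsilon)^+\in\mathcal D_\lin$ for $\varepsilon=3(C(U+1)/M)^{1/122}$.
\end{enumerate}
\end{thm}

A polynomial loss is necessary in a). Take $K$ single-user cells with direct strengths $1/K$ and cross strengths 1. Decoding all messages achieves $d=1/K$. Gaussian beamforming achieves a sum of at most $1/K$, even if the cross links are weakened to strength $1/K$, so $d_\lin\le d^2$. The uncertainty about the gains is also necessary. With equal strengths and known generic gains, real alignment gives each user $1/2$ \cite{MGMK}, while Gaussian beamforming gives $1/K$.

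In this section, vectors lie in $\mathbb R^n$ and have finite second moments, $Z$ is standard Gaussian, and $N_\Sigma$ is centered Gaussian with covariance $\Sigma$. We redefine
\[
\Delta(X|W)=\frac{h(X+W)-h(W)}{nL},
\]
where $W$ has a nondegenerate Gaussian summand. The rules (\ref{eq:chain})--(\ref{eq:tele}) and the rules for labels remain valid. Terms $o(1)$ vanish as $p\to\infty$ for fixed $K$ and $\tau$, uniformly in $n$ and in all distributions.

We also need a Ruzsa inequality for dependent vectors; compare \cite{Tao,KM}. If $\Xi$ is independent of the pair $(X,X')$, and $X$ and $\Xi$ have independent nondegenerate Gaussian summands, then
\begin{equation}\label{eq:ruzsa}
h(X+X')\le h(X+\Xi)+h(\Xi-X')-h(\Xi).
\end{equation}
Indeed, $h(X+\Xi)+h(\Xi-X')\ge h(X+X',\Xi-X')\ge h(X+X')+h(\Xi)$.

\begin{prop}\label{prop:gauss}
Let $X_1,\ldots,X_K$ be independent labelled vectors with $\E|X_j|^2\le np$, and let $0<\tau\le1/3$. There are Gaussian vectors $N_j$ with covariances $0\prec Q_j\preceq pI$ such that $\Delta(X_j|N_j)\le\tau+o(1)$ and
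\[
\Delta\Big(\sum_{j\in T}\gamma_jN_j\Big|W\Big)\le\tau+C\tau^{-121}\sum_{j\in T}\Delta(g_j\gamma_jX_j|W)+o(1)
\]
for all $T$, all $\gamma_j\in[0,1]$ and all $W$ with an independent summand $Z$. Here the $g_j$ are independent, uniform on $[1,2]$ and part of the labels, and $C\geq1$ is an absolute constant.
\end{prop}

\begin{IEEEproof}
{\bf i) Choice of the covariances:} Let $Q_j^{-1}$ minimize
\[
\Delta(X_j|N_{\Lambda^{-1}})+\frac{\tr\Lambda-\tau\log\det\Lambda}{2nL}
\]
over $\Lambda\succeq I/p$. This function is continuous and tends to infinity with $\|\Lambda\|$, and its second term is nonnegative. Comparison with $\Lambda=I/p$ gives $\Delta(X_j|N_j)\le\tau+o(1)$.

Let $\tilde X_j$ be $X_j$ with the additional label $X_j+N_j'$, where $N_j'$ is a copy of $N_j$. The inverse noise covariances of independent Gaussian observations add. For $\Sigma\succeq I$, comparison with $\Lambda=Q_j^{-1}+\gamma_j^2\Sigma^{-1}$ therefore gives
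\[
\Delta(\gamma_j\tilde X_j|N_\Sigma)\ge\tau\Delta(\gamma_jN_j|N_\Sigma)-\frac1{2L}.
\]
Since $\tilde X_j$ differs from its new label by $N_j'$, we have $\Delta(\gamma_j\tilde X_j|\gamma_jN_j+N_\Sigma)\le(\log2)/(2L)$. By (\ref{eq:chain}) and (\ref{eq:tri}), every $Y'$ thus satisfies
\[
\Delta(\gamma_j\tilde X_j+Y'|N_\Sigma)\ge\Delta(\gamma_j\tilde X_j|N_\Sigma)+\Delta(Y'|\gamma_jN_j+N_\Sigma)-o(1).
\]
Put $Y=\sum_{j\in T}\gamma_j\tilde X_j$ and $N=\sum_{j\in T}\gamma_jN_j$. Induction on $|T|$ shows
\begin{equation}\label{eq:gspread}
\Delta(Y|N_\Sigma)\ge\tau\Delta(N|N_\Sigma)-o(1)\qquad\text{for all }\Sigma\succeq I .
\end{equation}

{\bf ii) Randomly scaled copies:} Let $S=e^{-\kappa}Y$, where $\kappa$ is uniform on $[0,L]$ and part of the label. Put $\eta=\tau/8$, $y=\lceil2^{14}\tau^{-5}\rceil$, $\sigma=y^{-3}$ and $m=y^{12}$. We claim that
\begin{equation}\label{eq:fill}
\Delta(N|Z+S^{(m)})\le\tau/2+o(1).
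\end{equation}
Choose $\Sigma\succeq I$ to maximize $\frac\eta2\log\det\Sigma-h(N_\Sigma+S^{(m)})$. A maximizer exists because this function is continuous, $h(N_\Sigma+S^{(m)})\ge h(N_\Sigma)$ and $\eta<1$. Let $x=\Delta(N_{\Sigma-I}|Z+S^{(m)})$. Comparison with $\Sigma=I$ and (\ref{eq:tri}) give
\[
x\le\eta\Delta(N_{\Sigma-I}|Z)\le\eta\big(\Delta(S^{(m)}|Z)+x\big).
\]
The power constraint gives $\Delta(S^{(m)}|Z)\le1+o(1)$, so $x\le\tau/4+o(1)$.

Apply Lemma~\ref{lem:clt} below to $\Sigma^{-1/2}S$, and let $E$ be the matrix defined there. Comparison with $\Sigma+\Sigma^{1/2}E^2\Sigma^{1/2}$ yields
\[
\frac{5}y\ge\frac\eta{2n}\log\det(I+E^2)\ge\frac\eta4\Big(\frac{\tr E}n\Big)^2,
\]
and hence $2\tr E/n\le\tau^2/4$.

Let $f(\kappa)=I(Y;e^{-\kappa}Y+\sigma N_\Sigma/\sqrt2)$ for fixed $\kappa$. The derivative of mutual information with respect to the signal-to-noise ratio is half the minimum mean square error \cite{GSV}. Integrating over $\kappa$ gives $2\tr E=(f(0)-f(L))/L$. Here $f(0)\ge nL\,\Delta(Y|N_\Sigma)$ and $f(L)\le\frac n2\log(1+2K^2/\sigma^2)$. So $\Delta(Y|N_\Sigma)\le\tau^2/4+o(1)$, and (\ref{eq:gspread}) gives $\Delta(N|N_\Sigma)\le\tau/4+o(1)$. By (\ref{eq:tri}), the left side of (\ref{eq:fill}) is at most $x+\Delta(N|N_\Sigma)$, which proves the claim.

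{\bf iii) Use of the unknown gains:} Let $\theta=\sum_{j\in T}\Delta(g_j\gamma_jX_j|W)$. With the same $g_j$ and $X_j$ in both sums, put
\[
F=\sum_{j\in T}g_j\gamma_jX_j,\qquad F'=\sum_{j\in T}(g_j+e^{-\kappa})\gamma_jX_j .
\]
Then $F'-F$ is $S$ without the labels added in i), and $\Delta(F|W)\le\theta$. The density of $g_j+e^{-\kappa}$ is at most 1, and this variable leaves $[1,2]$ with probability at most $1/L$. For every coefficient $g\le3$, we have $\Delta(g\gamma_jX_j|W)\le1+o(1)$. Hence $\Delta(F'|W)\le\theta+o(1)$.

Let $s=\lceil2m/\tau\rceil$ and $\Xi=Z+F^{(s)}$, independent of everything else. Then $\Delta(\Xi|W)\le s\theta+o(1)$, and (\ref{eq:tele}) gives $\Delta(F|\Xi)\le1/s+o(1)$. Applying (\ref{eq:ruzsa}) to the pair $(W+F',-F)$, we get
\[
\Delta(S|W)\le\Delta(F'+\Xi|W)+\Delta(F|\Xi)\le(s+1)\theta+1/s+o(1).
\]
By (\ref{eq:tri}) and (\ref{eq:fill}),
\[
\Delta(N|W)\le m\Delta(S|W)+\tau/2+o(1)\le\tau+m(s+1)\theta+o(1).
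\]
Since $m(s+1)=O(\tau^{-121})$, the proof is complete.
\end{IEEEproof}

The following lemma takes the place of Lemma~\ref{lem:double}. Its proof approximates a Gaussian vector by a sum of dependent copies of $S$, whose number does not depend on $n$. It combines Ornstein--Uhlenbeck smoothing with Maurey's sampling argument \cite{Pisier}.

\begin{lem}\label{lem:clt}
Let $S$ be a labelled vector in $\mathbb R^n$, let $y\ge2$ be an integer, and put $\sigma=y^{-3}$ and $m=y^{12}$. Let $\sigma^2E$ be the error covariance of the conditional mean estimate of $S$ from its label and $S+\sigma Z/\sqrt2$. Then $0\preceq E\preceq I$ and
\[
h(N_{E^2}+Z+S^{(m)})-h(Z+S^{(m)})\le5n/y .
\]
\end{lem}

\begin{IEEEproof}
Add an observation $S+\sigma Z'$, with $Z'$ standard Gaussian, to the label of $S$. This can only increase the left side. Now $S$ differs from a function of its label by a Gaussian vector of covariance $\sigma^2I$. Moreover, $\sigma^2E$ is the error covariance given the label and one further observation $S+\sigma Z$, so $E\preceq I$.

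Let $Z_0$ be standard Gaussian and $k=y^4$. For $t=1,\ldots,k$, take independent labelled copies $S_t$ of $S$, and put $Z_t=y^{-1}Z_0+\sqrt{1-y^{-2}}\,\tilde Z_t$ with fresh standard Gaussian vectors $\tilde Z_t$. Draw $S_t'$ from the conditional law of $S_t$ given its label and $S_t+\sigma Z_t$. Given all labels, $S_t'$ has the same law as $S_t$. By the orthogonality principle, $D_t=(S_t'-S_t)/\sigma$ satisfies
\[
\E D_t=0,\qquad\E[D_tZ_t^{\mathsf T}]=E,\qquad\E|D_t|^2=2\tr E\le2n .
\]
So the Hermite expansion of $\E[D_t|Z_t]$ starts with the linear term $EZ_t$. Conditioning on $Z_0$ multiplies the part of degree $l$ by $y^{-l}$. Hence $\E[D_t|Z_0]$ differs from $y^{-1}EZ_0$ by at most $2ny^{-4}$ in mean square. The $D_t$ are independent given $Z_0$, and $k\sigma/y=1$. Therefore
\[
\sum_t(S_t'-S_t)=EZ_0+R,\qquad\E|R|^2\le\sigma^2\big(2nk+2nk^2y^{-4}\big)=4n/y^2 .
\]

Let $W=Z+S^{(m)}$ and $\Xi_0=N_{(2/y)I}$ be independent of this construction. Apply (\ref{eq:ruzsa}) with $\Xi_0$ to the pair $(W-EZ_0-R,\,R)$, conditionally on the $S_t$, which are independent of $(W,Z_0)$. After removing the known shift $\sum_tS_t$ and dropping this conditioning on the right, we obtain
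\[
h(W-EZ_0)\le h\Big(W+\Xi_0-\sum_tS_t'\Big)+h(\Xi_0-R)-h(\Xi_0)\le h\Big(W+\Xi_0-\sum_tS_t'\Big)+\frac ny .
\]
Next let $s=y^6$, and let $\Xi_1,\ldots,\Xi_k$ be independent copies of $\sigma Z+S^{(s)}$. By (\ref{eq:tele}) and the Gaussian entropy bound, and since $m\sigma^2=s$, an independent copy of $S$ satisfies
\[
h(\Xi_t+S)-h(\Xi_t)\le\frac{n\log(1+s)}{2s},\qquad h(W+S)-h(W)\le\frac{n\log(1+s)}{2m}.
\]
Use (\ref{eq:ruzsa}) $k$ times to replace each $-S_t'$ by $\Xi_t$, at the cost given by the first bound. All summands are then independent, so subadditivity and the second bound apply. The Gaussian summands $\Xi_0$ and $\sigma Z$ cost at most $n/y$ and $n\sigma^2/2$, respectively. Altogether,
\[
\frac{h(W-EZ_0)-h(W)}n\le\frac2y+k\Big(\frac{\log(1+s)}{2s}+\frac{s\log(1+s)}{2m}+\frac{\sigma^2}2\Big)=\frac2y+\frac{\log(1+y^6)+\frac12}{y^2}\le\frac5y .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
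For each $p$ in a sequence defining $r$, take a good code. Average Fano's inequality over independent uniform $g_{cj}$, treated as labels, and put $W_c=Z+\sum_{j\notin c}g_{cj}\gamma_{cj}X_j$. Then (\ref{eq:budget}) holds with right side $1+o(1)$, and (\ref{eq:outer}) holds with $N'+Z$ in its middle term.

Repeat both constructions of Section~\ref{sec:ach} with Proposition~\ref{prop:gauss}, using $\rho=\tau^{122}/C$ in i) and $\tau=(C(U+1)/M)^{1/122}$ in ii). The middle term of (\ref{eq:outer}) is the multiple access constraint of Gaussian beamforming, except that the covariances may differ by bounded factors. These are at most 4 for the gains $g_{cj}$ and, in ii), at most $K$ for the number of users of a type. Such factors change the normalized rates by $o(1)$.
\end{IEEEproof}

For topologies, Theorem~\ref{thm:gauss} gives an outer bound that is easy to compute. Let $J$ be the all-ones matrix.

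\begin{cor}\label{cor:spec}
Let $A$ be a topology and $\lambda=\|A-J/2\|$. Every $r\in\mathcal D$ satisfies
\[
\sum_ir_i=O\big(K(\lambda/K)^{1/123}\big),
\]
with an absolute constant.
\end{cor}

\begin{IEEEproof}
By Theorem~\ref{thm:gauss} with $\tau=\frac13(\lambda/K)^{1/123}$, it suffices to bound the sum in $\mathcal D_\lin$ by $8\lambda$. We use a change of basis in the spirit of Forster \cite{Forster}. Let $u=4\lambda$, which is at least 2. Given Gaussian inputs $N_j$ with covariances $Q_j\preceq pI$, let $\Lambda\succ0$ minimize
\[
\sum_j\log\det(I+\Lambda Q_j)+\tr\Lambda-u\log\det\Lambda ,
\]
and put $N=N_{\Lambda^{-1}}$. Comparison with $I/p$ gives $\sum_j\Delta(N_j|N)\le u+o(1)$.

Let $B_j=\Lambda^{1/2}Q_j\Lambda^{1/2}$ and $F_j=B_j(I+B_j)^{-1}$. The gradient vanishes at the minimum, which means $\sum_jF_j+\Lambda=uI$. Since $0\preceq F_j\preceq I$ and $F_j\preceq B_j\preceq p\Lambda$, we get $\sum_j\|F_j\|_F^2\le un$ and $\Lambda\succeq I/(Kp+1)$.

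After multiplication by $\Lambda^{1/2}$, the vector $N$ is standard, and $W_i=Z+\sum_jA_{ij}N_j$ has covariance
\[
\Lambda+\sum_jA_{ij}B_j\succeq\frac u2I+R_i,\qquad R_i=\sum_j\Big(A_{ij}-\frac12\Big)F_j .
\]
We have $\sum_i\|R_i\|_F^2\le\lambda^2un$. So these $K$ covariances together have at most $16\lambda^2n/u$ eigenvalues below $u/4$. Each of them is at least $1/(Kp+1)$ and contributes at most $(1+o(1))/n$ to $\sum_i\Delta(N|W_i)$. All other eigenvalues contribute $o(1)$ in total. By (\ref{eq:tri}),
\[
\sum_i\Delta(N_i|W_i)\le u+16\lambda^2/u+o(1)=8\lambda+o(1).
\]
\end{IEEEproof}

A uniformly random topology has $\lambda=O(\sqrt K)$ with probability tending to one. Its sum degrees of freedom are therefore $O(K^{1-1/246})$ for arbitrary codes.

For an explicit example, let the users be the $K=(2^k-1)2^{k-1}$ pairs $(u_i,v_i)$ of vectors in $\F_2^k$ with $u_i^{\mathsf T}v_i=1$, where $k\ge2$. Put $A_{ij}=1$ if $u_i^{\mathsf T}v_j=0$. The binary matrix $(u_i^{\mathsf T}v_j)$ fits $A$, so the index coding problem and the deterministic network both support the symmetric rate $1/k\ge1/\log_2K$. On the other hand, $2A-J$ arises from a submatrix of the Hadamard matrix of order $2^k$ by repeating each row and column $2^{k-1}$ times. Hence $\lambda=O(K^{3/4})$ and
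\[
d=O(K^{-1/492}).
\]
The index coding bound is thus loose by a polynomial factor for wireless topological interference management. The same holds for complex channels whose uncertainty set contains the real gains $[1,2]$, since with real gains one complex symbol amounts to two real ones.

\section{Conclusions}\label{sec:concl}
We showed that linear codes determine the symmetric capacity of every linear deterministic cellular uplink up to a fixed polynomial, and that they achieve the sum capacity per user in the limit of many cells of each type. The same holds for Gaussian beamforming and the generalized degrees of freedom when the gains are known imprecisely. This gave outer bounds for arbitrary codes on random networks and separated topological interference management from index coding.

We have not given a formula for the linear capacity itself, and our exponents are not optimized, so the bounds are informative only for very large networks. In the Gaussian case, the best exponent lies between 2 and 123. In the deterministic case, Corollary~\ref{cor:sep} rules out exact optimality, but it remains open whether linear codes always achieve a constant fraction of the capacity region. Another open question is whether lattice codes play a similar role in Gaussian networks with exactly known gains.

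\end{document}
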